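# Worst-case to expander-case reductions from hubs and three-edge walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abboud and Wallheimer showed that every graph can be turned into a graph of constant conductance by attaching a small independent set. They deduced that several basic problems are as hard on expanders as on general graphs. Their first proof uses a random graph, and their second uses explicit expanders. We give a deterministic proof that uses neither: extend each edge to a walk of three edges, add ⌈m/n⌉ vertices adjacent to all original vertices, and count. The same count gives all the direct reductions of their first paper, with equal or better parameters.

## 1. Introduction

Graphs are simple and undirected. The input G = (V, E) has n vertices, m ≥ 1 edges and maximum degree Δ. (For an edgeless graph, adding one vertex gives a star, which has conductance 1.)

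For a vertex set S, let e(S) be the number of edges inside S, let δ(S) be the number leaving S, and let vol(S) be the sum of the degrees in S. Thus

$$\operatorname{vol}(S)=2e(S)+\delta(S).$$

For 0 < φ ≤ 1, a graph is a *φ-expander* if it has no isolated vertices and every cut has a side S with δ(S) ≥ φ·vol(S). This is the usual condition that the conductance is at least φ.

### Previous proofs

The main theorem of Abboud and Wallheimer [1, Section 4.1] is their expansion layer theorem. In randomized near-linear time, it attaches to G an independent set of 5n vertices, using O(m + n log n) edges. The result is a 0.01-expander with probability 1 − O(1/n). A variant uses only O(Δ + log n) new vertices. The proof combines degree padding, a conditional stochastic domination argument, a Chernoff bound and a union bound over all cuts. All the direct reductions in [1] are built on this theorem.

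The simplest previous proof I know is in their second paper [2]; see also Goldreich's summary [3]. It is deterministic and adds O(n) vertices and O(m + n) edges in two layers. The first layer is joined to V by round-robin. The second is joined to the first by an explicit regular bipartite expander of degree about 2m/n + 3. That proof therefore needs an efficient construction of expanders of the required size and degree. For exponential-time problems, [2] uses a generalized gadget with εn new vertices and conductance Ω(ε).

### Results

Put μ = min{Δ, √(2m)}.

**Theorem 1 (expansion layer).** In deterministic time O(n + m), one can add to G an independent set U of at most 2μ vertices, and at most 3m + n edges between V and U, so that the result is a 1/15-expander.

This covers both versions of the expansion layer in [1], with better conductance, fewer vertices, fewer edges and no failure probability.

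**Theorem 2 (direct reductions).** For each problem below, a deterministic algorithm transforms G into an expander G\* with the listed parameters. The answer for G is recovered in constant time from the answer for G\*. For fixed k and ε, the algorithm runs in time O(n + m).

| Problem | Vertices | Edges | Conductance |
|---|---|---|---|
| k-Clique, k ≥ 3 | ≤ 4n | ≤ 6m | ≥ 1/19 |
| Maximum Matching, Minimum Vertex Cover | ≤ n + 4μ | O(n + m) | ≥ 1/60 |
| Detecting a k-vertex subgraph H with no vertex of degree one, such as the 4-cycle | O(k(n + m)) | O(k(n + m)) | ≥ 1/(30k) |
| Minimum Dominating Set, 0 < ε ≤ 1 | ≤ (1 + ε)n | O(n + m) | Ω(ε³) |

For matching and vertex cover, the optimum increases by a known amount that is at most 2μ.

These are all the direct reductions of [1], whose bounds Õ(m) presume m = Ω(n).

**What is new.** The main contribution is the proof of Theorem 1, which is entirely contained in Section 2 and cites nothing. It removes the explicit expander from [2] without bringing back probability. It also needs only one independent layer, and no separate variant for vertex cover. The bound n + O(√m) for vertex cover comes at no extra cost and is n + o(n) whenever m = o(n²).

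The theorem in [1] is phrased for one particular random graph. Section 4 gives a short proof of that literal statement too. Nothing else depends on it.

**Borrowed ideas.** Round-robin assignment and the vertex copies used for cliques come from [2]. Four devices come from [1]: pendant vertices, subdivision, new vertices that are useless for domination, and splitting a spanning tree into small pieces. Bounding a cut by counting paths through it is the standard congestion argument, as in [4]. Charging an edge to its endpoint of lower degree is also standard [5]. It is folklore that one universal vertex gives a bounded-degree graph constant conductance, and Lemma 3 extends this observation.

## 2. Proof of the main theorem

If we add d vertices adjacent to all of V, then on one side of any cut each vertex of V contributes at least d/2 cut edges. So each vertex can pay for about d edges. We can afford d ≈ m/n, but the edges of G may be concentrated on a few vertices. We use short walks to spread them evenly.

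The *end* of a walk is its last vertex. Theorem 1 needs only the case c = 1, ℓ = 3 of the following lemma.

**Lemma 3 (hubs).** Let c, d, ℓ be positive integers. Let F be a graph, and let W be a nonempty vertex set containing all isolated vertices of F. Suppose the edges of F are covered by walks in F of length at most ℓ, all ending in W, such that

1. each edge lies on at most 2c of the walks, and
2. each vertex is the end of at most cd of the walks.

Add d new vertices, called *hubs*, each adjacent exactly to W. The result is a 1/(4cℓ + 3)-expander.

*Proof.* The result has no isolated vertices. Given a cut, let S be a side containing at most half of the hubs. Let x count the edges from S ∩ W to hubs outside S, and let y count the cut edges of F. Then x + y ≤ δ(S).

Every vertex of S ∩ W is adjacent to at least d/2 hubs outside S and at most d/2 hubs inside S. Hence d|S ∩ W| ≤ 2x, and at most x hub edges lie inside S.

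A walk that meets S either ends in S or contains a cut edge. So the number of walks meeting S is at most

$$cd\,|S\cap W|+2cy\;\le\;2c(x+y)\;\le\;2c\,\delta(S).$$

These walks cover all edges of F inside S. Therefore e(S) ≤ x + 2cℓ·δ(S) ≤ (2cℓ + 1)δ(S), which gives vol(S) ≤ (4cℓ + 3)δ(S). ∎

*Proof of Theorem 1.* Let the *owner* of an edge be its endpoint of lower degree, with ties broken arbitrarily. Let D be the largest number of edges owned by one vertex. That vertex has D neighbours of degree at least D, so D ≤ Δ and D² ≤ 2m. Put d = ⌈m/n⌉. By averaging, d ≤ D ≤ μ.

Write V = {v₀, …, vₙ₋₁}. List the edges as aₜbₜ for 0 ≤ t < m, where bₜ is the owner and edges with the same owner are consecutive. Add D new vertices $r_0,\dots,r_{D-1}$, called *relays*. Form F from G by adding the edges used by the m walks

$$\boxed{\;a_t,\quad b_t,\quad r_{t\bmod D},\quad v_{\lfloor t/d\rfloor}\;}\qquad(0\le t<m).$$

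An edge used more than once is added only once. The last vertex exists because m ≤ dn, and every relay is used because D ≤ m.

Each edge of G lies on exactly one walk, and each vertex is the end of at most d walks. Now consider a new edge vrᵢ.

- The indices t with bₜ = v form an interval of at most D integers. So vrᵢ is the second edge of at most one walk.
- The indices of walks ending at v form an interval of at most d ≤ D integers. So vrᵢ is the third edge of at most one walk.

Lemma 3 therefore applies with W = V, c = 1 and ℓ = 3, and gives a 1/15-expander.

The relays and hubs form an independent set U of size D + d ≤ 2μ. There are at most 2m + dn ≤ 3m + n new edges. Grouping the edges and removing duplicates takes linear time by bucket sorting. ∎

*Remark.* The bound on |U| is optimal up to a constant. Let G consist of two disjoint cliques on Δ + 1 vertices, and let S be one of them. After U is added, both sides of this cut have volume at least Δ(Δ + 1), while δ(S) ≤ (Δ + 1)|U|. So conductance φ requires |U| ≥ φΔ.

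## 3. The reductions

This section proves Theorem 2. If a reduction finds the answer during preprocessing, it stores that answer and outputs a single edge.

One lemma handles both pendant vertices and subdivision.

**Lemma 4.** Let X be a φ-expander. Replace each edge ab by a connected graph, its *piece*, that contains a and b and has at most p edges. All other vertices of a piece are new and belong to that piece alone. The result is a φ/(2p)-expander.

*Proof.* Given a cut of the new graph, choose a side S such that T = S ∩ V(X) satisfies $\operatorname{vol}_X(T)\le\delta_X(T)/\varphi$. If the cut does not split V(X), take the side with T empty.

Let z count the pieces that meet S but not T. Each of them contains a cut edge. So does each of the $\delta_X(T)$ pieces with exactly one vertex in T. The pieces are edge-disjoint, so $\delta_X(T)+z\le\delta(S)$.

The number of pieces meeting S is therefore at most $\operatorname{vol}_X(T)+z\le\delta(S)/\varphi$. Each contributes at most 2p to vol(S). ∎

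In particular, **attaching one pendant vertex to each member of an independent set loses at most a factor 4**. To see this, group each pendant edge with one old edge at the same vertex. These old edges are distinct, so p = 2 suffices.

### 3.1 Matching and vertex cover

Apply Theorem 1 and attach a pendant vertex u′ to each u ∈ U. The result G\* is a 1/60-expander with at most n + 4μ vertices. Both optima increase by exactly |U|.

- A matching of G extends by the |U| pendant edges. Conversely, every new edge meets U, so a matching of G\* contains at most |U| new edges.
- A vertex cover of G together with U covers G\*. Conversely, a vertex cover of G\* contains a vertex cover of G and at least one vertex of each pair u, u′.

### 3.2 Subgraph detection

Assume n ≥ k, since otherwise the answer is no. Apply Theorem 1 and replace every new edge by a path with k edges. By Lemma 4, the result G\* is a 1/(30k)-expander, and its size is O(k(n + m)).

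Since H has no vertex of degree one, a copy of H that uses one edge of such a path uses the whole path. This is impossible, because the path has k + 1 vertices. So a copy of H in G\* uses only edges of G. Any isolated vertices of that copy can be moved into V, because n ≥ k. Hence G\* contains H if and only if G does.

### 3.3 Cliques

Delete the isolated vertices, and take D and the list aₜbₜ from Section 2. Add a copy v′ of each vertex v, add D relays, and add the edges used by the walks

$$a_t',\quad b_t,\quad a_t,\quad b_t',\quad r_{t\bmod D}\qquad(0\le t<m).$$

These walks are edge-disjoint. Each of the first three edges determines aₜbₜ. The last determines bₜ and t mod D, and hence t.

Each relay is the end of at most d = ⌈m/D⌉ ≤ n walks. Apply Lemma 3 with this d, with W the set of relays, c = 1 and ℓ = 4. The result G\* is a 1/19-expander with at most 4n vertices and 4m + dD ≤ 6m edges.

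Every relay and every hub has an independent neighbourhood, so none lies in a triangle. The copies are pairwise nonadjacent, and v′ has the same neighbours in V as v. Thus, for k ≥ 3, the k-cliques of G\* are exactly the k-cliques of G with at most one vertex replaced by its copy. In particular, G\* has exactly k + 1 times as many k-cliques as G.

### 3.4 Dominating set

Let γ denote the domination number and N[z] the closed neighbourhood of z in G. Put s = ⌈10/ε⌉.

Solve every component with fewer than s vertices by brute force and delete it. For fixed ε this takes linear time and changes γ by a known amount. We may now assume that G is nonempty and that every component has at least s vertices.

The walks will leave V through new vertices called *ports*. The neighbours in V of each port will lie in a single set N[z], so a port is no more useful than z for dominating V.

**Clusters.** Repeatedly choose a vertex z of maximum degree in the remaining graph, and remove the *cluster* C consisting of z and its remaining neighbours. This partitions V, in linear time if vertices are kept in buckets by degree.

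In this subsection, an edge is owned by the endpoint removed first, with ties broken arbitrarily. By the choice of z, each vertex of C owns fewer than |C| edges. Give C the ports $p_{C,1},\dots,p_{C,\lfloor |C|/s\rfloor}$.

**Segments.** In each component of G, take the closed walk that traverses each edge of a spanning tree twice. If the component has n′ ≥ s vertices, cut this walk into at most 3n′/s *segments* of at most s steps each.

Assign each vertex to a segment in which it starts a step. Each segment is then assigned at most s vertices. Give each segment σ one port $p_\sigma$. There are at most 4n/s ports in total.

**Walks.** Let ab be the j-th edge owned by b, counting from j = 1. Let C be the cluster of b and σ its segment.

- If j ≥ s, take the walk $a,\ b,\ p_{C,\lfloor j/s\rfloor}$.
- If j < s, go from a to b, follow σ to its last vertex, and step to $p_\sigma$.

Add the edges these walks use, and discard unused ports. The neighbours in V of a port either lie in one cluster or consist of a single vertex. So they lie in some N[z], as promised.

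At most s(s − 1) walks follow any one segment. An edge of G occurs in at most two segments, so it lies on at most 1 + 2s(s − 1) ≤ 2s² walks. An edge into a segment port lies on at most s(s − 1) walks, and an edge into a cluster port on at most s. Since n ≥ s, every port is reached by at most sn walks.

**Relays and hubs.** Add q = ⌈n/s⌉ ≤ 2n/s relays. Number the m walks from 0 so that walks with the same port are consecutive. Extend walk t to relay $r_{t\bmod q}$, adding the edges needed.

Each port–relay edge lies on at most ⌈sn/q⌉ ≤ s² walks. Put d = ⌈m/(sn)⌉ ≤ q. Each relay is the end of at most ⌈m/q⌉ ≤ s²d walks.

Apply Lemma 3 with W the set of relays, c = s² and ℓ = s + 3. Then attach a pendant vertex to each relay. The result G\* has conductance Ω(1/s³) = Ω(ε³). It has at most 4n/s + 3q ≤ 10n/s ≤ εn new vertices, and at most 2m + qd + q = O(m + n) new edges.

**Correctness.** We claim that γ(G\*) = γ(G) + q. The relays dominate all new vertices, so γ(G\*) ≤ γ(G) + q.

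Conversely, a dominating set of G\* contains at least q vertices among the relays and their pendants. Its original vertices and ports together dominate V. Replacing each of these ports by its vertex z gives a dominating set of G. Hence γ(G\*) ≥ γ(G) + q.

This completes the proof of Theorem 2. ∎

## 4. The original random graph

We finally prove the literal statement in [1]. The argument keeps their union bound but needs no conditioning or coupling.

Let λ = C log n for a constant C ≥ 620, with the logarithm in base 2 or e; the value in [1] is C = 1600. As in [1], assume every degree in G is at least λ. Add a set U of 5n vertices. Independently for each v ∈ V, join v to $\deg_G(v)$ vertices of U, sampled uniformly without replacement.

Also add a fixed set of edges between V and U that gives each v ∈ V at most λ neighbours and each u ∈ U at least λ/10. The bicliques in [1] are such a set.

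**Proposition 5.** The result is a 1/21-expander with probability 1 − O(1/n).

*Proof.* Every cut has a side S with |S ∩ U| ≤ |U|/2. Fix such a nonempty set S, and put $M=\operatorname{vol}_G(S\cap V)$, so that M ≥ λ|S ∩ V|. At most 2M edges join S ∩ V to U. Hence

$$\operatorname{vol}(S\cap V)\le 3M,\qquad \operatorname{vol}(S\cap U)\le 2M+\delta(S).$$

It suffices to show δ(S) ≥ M/4, since then vol(S) ≤ 21δ(S).

If λ|S ∩ U| ≥ 30M, then vol(S ∩ U) ≥ 3M, and so δ(S) ≥ M with certainty.

Otherwise λ|S| ≤ 31M. The vertices of S ∩ V draw M samples in total, and we let Y count those that land in S. Any j specified samples all land in S with probability at most $2^{-j}$. Summing over all sets of samples gives $\mathbb E[2^Y]\le(3/2)^M$. Since δ(S) ≥ M − Y, Markov's inequality gives

$$\Pr[\delta(S)<M/4]\le\Pr[Y>3M/4]\le\left(\frac{3/2}{2^{3/4}}\right)^{M}\le e^{-M/10}\le n^{-2|S|}.$$

The sum of these bounds over all nonempty S is at most $(1+n^{-2})^{6n}-1=O(1/n)$. ∎

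## 5. Scope

Our results concern conductance, the notion of expansion in the theorems of [1]. The hubs have high degree, so we do not recover the additional guarantee in [2] that the maximum degree stays at most 2Δ + O(1). Any gadget with that guarantee must construct bounded-degree expanders, as one sees by applying it to a path. The theorems of [1] do not require this, which is why they admit an elementary counting proof.

We do not treat vertex expansion, which is mentioned in a footnote of [1], or the separate 4-Cycle reduction in [1] that uses expander decompositions. We also do not treat the further problems and the dynamic and distributed models of [2].
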